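# A Molev–Sagan rule beyond separated descents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Samuel gave a positive formula for the product $\mathfrak S_u(x;y)\mathfrak S_v(x;z)$ of double Schubert polynomials when $u$ and $v$ have separated descents, a condition on two blocks of positions. We prove a tiling rule for three blocks. It covers separated descents in both orientations, almost separated descents, two-step flag varieties, and further families. For one class strictly containing Samuel's, the same formula is also Graham-positive at $z=y$.

## 1. Introduction

Define $c_{uv}^w(y;z)$ by
$$\mathfrak S_u(x;y)\,\mathfrak S_v(x;z)=\sum_w c_{uv}^w(y;z)\,\mathfrak S_w(x;y).$$
A *positive rule* writes $c_{uv}^w(y;z)$ as a sum, over an explicit combinatorial set, of products of differences $y_i-z_j$. A *Graham-positive rule* does the same for $c_{uv}^w(y;y)$ with differences $y_j-y_i$, $j>i$. Such expansions exist by geometric theorems of Gao–Xiong [GX] and Graham [Gr], but no general rule is known.

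### Previous results

- **Separated descents.** Suppose $\operatorname{Des}(u)\subseteq[q,\infty)$ and $\operatorname{Des}(v)\subseteq[1,q]$. Extending Molev–Sagan [MS], Samuel [S1, Theorems 3.1 and 6.1] gave a positive rule that is also Graham-positive. Fan, Guo and Xiong [FGX] gave another, valid in $K$-theory. Samuel [S2] later treated the opposite orientation.
- **Other positive rules.** These include the Pieri and dominant cases and their extensions [S1, S2], and inverse Grassmannian permutations [CFXY].
- **At $z=y$.** Buch [Bu] gave a Graham-positive rule for two-step flag varieties.
- **At $y=z=0$.** Knutson and Zinn-Justin gave rules for three-step flag varieties [KZ1] and for *almost separated descents* [KZ3]. They state that they have no version of the latter for double Schubert polynomials and do not expect one. Yu [Yu] treated multiplication by two-row Schur polynomials.

### New results

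**Theorem 1.** Let $0\le p\le q\le n$, and put $I=[1,p]$, $J=[p+1,q]$, $K=[q+1,n]$. Let $u,v,w\in S_n$ satisfy one row of this table.

| Case | on $I$ | on $J$ | on $K$ |
|---|---|---|---|
| 1 | $u$ increasing | $w$ decreasing | $v$ increasing |
| 2 | $w$ decreasing | $u$ increasing | $v$ increasing |
| 3 | $u$ increasing | $v$ increasing | $w$ decreasing |
| 4 | $w$ decreasing | $v$ increasing | $u$ increasing |

Then the tiles of Section 2 give a positive rule for $c_{uv}^w(y;z)$. In Cases 2–4 they also give a Graham-positive rule. In Case 2 a single formula has both properties.

The explicit rules are Theorem 3 (Case 1), Theorem 6 (Case 2), Theorem 7 (Case 3) and its reflection (Case 4). They compute entire products in the following classes.

**Corollary 2.** Let $0\le p\le q$. There is a positive rule for every coefficient of $\mathfrak S_u(x;y)\mathfrak S_v(x;z)$ in each class below. In (b)–(d) there is also a Graham-positive rule.

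| | $\operatorname{Des}(u)$ lies in | $\operatorname{Des}(v)$ lies in |
|---|---|---|
| (a) | $\{p\}\cup[q,\infty)$ | $[1,p]\cup\{q\}$ |
| (b) | $\{p\}\cup[q,\infty)$ | $[p,q]$ |
| (c) | $[p,q]$ | $[1,p]\cup\{q\}$ |
| (d) | $[p,q]$ | $\{p\}\cup[q,\infty)$ |

*Proof.* Take $n\ge q$ with $u,v,w\in S_n$. Let $B=J,I,K,I$ in (a)–(d) respectively, and let $w_B$ be the permutation reversing $B$. Both $u$ and $v$ increase on $B$, so the coefficient vanishes unless $w$ does too. In that case $\partial_{ww_B}(\mathfrak S_u\mathfrak S_{vw_B})=\partial_w(\mathfrak S_u\mathfrak S_v)$, so $c_{uv}^w=c_{u,vw_B}^{ww_B}$. Now apply Case 1, 2, 3 or 4 respectively. ∎

At $p=0$, class (b) is the class of the main theorem of [S1], and (d) is the opposite orientation from [S2]. Class (b) also contains all two-step products. With $p=1$ and $q=2$, it contains the product of an arbitrary $\mathfrak S_u(x;y)$ with any $\mathfrak S_v(x_1,x_2;z)$. Class (a) is almost separated descents. To my knowledge, Theorem 1 and the full classes (b)–(d) are new even at $y=z=0$.

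**What is not proved.** In Case 1 the formula remains valid at $z=y$, but its terms need not be Graham-positive. I therefore obtain a Graham-positive rule for almost separated descents only in subcases, for example when one factor has its descents in $\{p,q\}$. The two remaining ways of assigning $u,v,w$ to the blocks put $v$ on $I$. They reduce to Cases 1 and 3 when $z=y$, but I have no positive rule for them when $z\ne y$. I do not treat $K$-theory.

**Sources of the method.** Each plain tile below consists of two triangles of [KZ3] glued along a set-labelled edge, and our degree count extends their inversion charge. Their equivariant construction crosses two spinor representations of type $D$, and its Schubert limit diverges. We cross a spinor with the vector representation, and this limit exists. Matching a rectangular lattice model with a divided-difference recursion follows [FGX]. Our base case is a hybrid pipe dream in the spirit of [KU].

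## 2. The rule

Fix a finite set $\mathcal A$ of integers, called *letters*. The *up symbols* are $a^\uparrow$ ($a\in\mathcal A$) and $\bullet$. The *down symbols* are $a^\downarrow$ ($a\in\mathcal A$) and $\circ$. Symbols act partially on subsets $X\subseteq\mathcal A$:
$$
\begin{aligned}
X\cdot a^\downarrow&=X\cup\{a\} &&\text{if } a>b \text{ for all } b\in X, &\qquad X\cdot\bullet&=X &&\text{if } |X|=1,\\
X\cdot a^\uparrow&=X\setminus\{a\} &&\text{if } a=\min X, & X\cdot\circ&=X &&\text{if } X=\varnothing .
\end{aligned}
$$
In all other cases the action is undefined.

A *tile* is a unit square with sets $X,Y$ on its left and right sides and symbols $\alpha,\beta$ on its top and bottom. It must be of one of two types.

- It is **plain** if $X\cdot\alpha$ and $Y\cdot\beta$ are defined and equal.
- It is **marked** if $X=Y$, $\alpha=\beta$, and either $\alpha=a^\uparrow$ with $a<b$ for all $b\in X$, or $\alpha=\bullet$ and $X=\varnothing$.

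A *tiling* of a rectangle has matching labels on shared edges. Number the rows from the top and the columns from the left. The *weight* of a tiling is $\prod(y_j-z_r)$, taken over its marked tiles, where $r$ is the row and $j$ the column.

In $\mathbb Z^{\mathcal A}$ put $\xi(X)=\sum_{a\in X}\varepsilon_a$, $\xi(a^\downarrow)=\varepsilon_a$, $\xi(a^\uparrow)=-\varepsilon_a$ and $\xi(\bullet)=\xi(\circ)=0$. Every tile satisfies the conservation law
$$\xi(X)+\xi(\alpha)=\xi(\beta)+\xi(Y).\tag{1}$$

For a polynomial $f$ in $x$ and $z$, let $c_u^w(f)$ be the coefficient of $\mathfrak S_w(x;y)$ in $\mathfrak S_u(x;y)f$. The next theorem includes an auxiliary block $H$, which is needed only in Section 6.

**Theorem 3.** Let $0\le e\le p\le q\le n$, and put $H=[1,e]$, $I=[e+1,p]$, $J=[p+1,q]$, $K=[q+1,n]$. Assume that:

- $u\in S_n$ is increasing on $H$ and on $I$;
- $w\in S_n$ is increasing on $H$ and decreasing on $J$;
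- $v\in S_\infty$ has no descent greater than $q-e$, and $m\ge\max\{1,v(1),\dots,v(q-e)\}$.

Take $\mathcal A=\{0\}\cup[e+1,n]$. Label the boundary of the rectangle with $m$ rows and $n$ columns as follows.

| | $a\in H$ | $a\in I$ | $a\in J$ | $a\in K$ |
|---|---|---|---|---|
| top of column $w(a)$ | $0^\uparrow$ | $a^\uparrow$ | $\bullet$ | $a^\downarrow$ |
| bottom of column $u(a)$ | $0^\uparrow$ | $\circ$ | $a^\downarrow$ | $a^\downarrow$ |
| left of row $v(a-e)$ | | $\{a\}$ | $\{a\}$ | |

All other left labels, and all right labels, are $\varnothing$. Then the sum of the weights of the tilings is $c_u^w(f)$, where
$$f=\mathfrak S_v(x_{e+1},\dots,x_q;z)\prod_{h\in H}\prod_{r=1}^m(x_h-z_r).$$

For $e=0$ the sum is $c_{uv}^w(y;z)$. This is Case 1 of Theorem 1.

**Example.** Take $u=213$, $v=132$, $(e,p,q)=(0,1,2)$ and $m=n=3$. The left labels are $\{1\},\varnothing,\{2\}$. By (1), a tiling is determined by its four horizontal grid lines. The bottom line is $(2^\downarrow,\circ,3^\downarrow)$, and the line above it is forced to be $(\bullet,\circ,3^\downarrow)$. As $w$ varies there are four tilings.

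| top line | second line | $w$ | weight |
|---|---|---|---|
| $\bullet,1^\uparrow,3^\downarrow$ | $\bullet,\circ,3^\downarrow$ | $213$ | $y_1-z_2$ |
| $\bullet,1^\uparrow,3^\downarrow$ | $1^\downarrow,1^\uparrow,3^\downarrow$ | $213$ | $y_2-z_1$ |
| $\bullet,3^\downarrow,1^\uparrow$ | $1^\downarrow,1^\uparrow,3^\downarrow$ | $312$ | $1$ |
| $3^\downarrow,1^\uparrow,\bullet$ | $3^\downarrow,3^\uparrow,3^\downarrow$ | $231$ | $1$ |

This is the expansion of $(x_1-y_1)(x_1+x_2-z_1-z_2)$.

## 3. An exchange relation

A *chain* is an ordered set of symbols of the form
$$a_1^\uparrow<\dots<a_k^\uparrow<\pi<a_{k+1}^\downarrow<\dots<a_l^\downarrow,\qquad a_1<\dots<a_l,\quad \pi\in\{\bullet,\circ\}.$$
Fix the left and right labels of an $m\times n$ rectangle. Let $Z(\omega,\mu)$ be the total weight of the tilings with top word $\omega$ and bottom word $\mu$.

The transposition $s_i$ swaps positions $i,i+1$ of a word, and swaps $y_i,y_{i+1}$ in a polynomial. Put $\partial_iF=(F-s_iF)/(y_i-y_{i+1})$. Square brackets around a statement denote its truth value, $0$ or $1$.

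**Proposition 4.** Suppose the symbols of $\omega$ lie in one chain, and those of $\mu$ lie in one possibly different chain. Then for $1\le i<n$,
$$[\omega_i<\omega_{i+1}]\,Z(s_i\omega,\mu)=\partial_iZ(\omega,\mu)+[\mu_i>\mu_{i+1}]\,s_iZ(\omega,s_i\mu).\tag{2}$$

We prove a simpler relation for a larger model with signs, and then extract its lowest-degree part.

### Step 1. A Clifford model

Adjoin a letter $*$ larger than all others. Put $\hat{\mathcal A}=\mathcal A\cup\{*\}$ and $N=|\hat{\mathcal A}|$. Identify $\bullet={*}^\uparrow$ and $\circ={*}^\downarrow$, and let $\bar\alpha$ be $\alpha$ with its arrow reversed. For $X\subseteq\mathcal A$, let $\hat X$ be whichever of $X$ and $X\cup\{*\}$ has even size.

For a symbol $\alpha$ with letter $a$, define a matrix $\gamma_\alpha$ indexed by the subsets of $\hat{\mathcal A}$. Its $(S,S')$ entry is $(-1)^{\#\{b\in S\,:\,b<a\}}$ if $\alpha$ is down and $S'=S\sqcup\{a\}$, or if $\alpha$ is up and $S=S'\sqcup\{a\}$. All other entries are zero. These are the usual fermion matrices, so
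$$\gamma_{\bar\alpha}=\gamma_\alpha^{T},\qquad \gamma_\alpha\gamma_\beta+\gamma_\beta\gamma_\alpha=\delta_{\alpha\bar\beta}.\tag{3}$$
Put $G_{\alpha\beta}=\gamma_\alpha\gamma_{\bar\beta}$ and $L(t)=t+G$.

Define matrices $G_1,G_2,P,Q$, indexed by pairs of symbols, whose $(\alpha\beta,\alpha'\beta')$ entries are respectively
$$G_{\alpha\alpha'}\delta_{\beta\beta'},\qquad \delta_{\alpha\alpha'}G_{\beta\beta'},\qquad \delta_{\alpha\beta'}\delta_{\beta\alpha'},\qquad \delta_{\alpha\bar\beta}\delta_{\alpha'\bar\beta'}.$$
Clearly $P^2=1$, $PQ=Q$ and $PG_1=G_2P$. From (3) we get
$$G^2=NG,\qquad Q(G_1+G_2)=(G_1+G_2)Q=Q,$$
$$G_1G_2-G_2G_1=P(G_2-G_1)-QG_2+G_2Q.$$
Entrywise, the last identity says that the commutator of $\gamma_\alpha\gamma_{\bar\alpha'}$ and $\gamma_\beta\gamma_{\bar\beta'}$ is
$$\delta_{\alpha'\beta}\gamma_\alpha\gamma_{\bar\beta'}-\delta_{\alpha\beta'}\gamma_\beta\gamma_{\bar\alpha'}-\delta_{\alpha\bar\beta}\gamma_{\bar\alpha'}\gamma_{\bar\beta'}+\delta_{\alpha'\bar\beta'}\gamma_\beta\gamma_\alpha .$$

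Set
$$A=(t_1+G_1)(t_2+G_2),\quad A'=(t_2+G_1)(t_1+G_2),\quad \tau=t_2-t_1,\quad D=QG_2-G_1Q.$$
Then
$$
\begin{aligned}
A-A'&=-\tau(G_2-G_1),\\
PA-A'P&=P(G_1G_2-G_2G_1)=G_2-G_1-D,\\
QA-A'Q&=Q(t_1+1-G_2)(t_2+G_2)-(t_2+G_1)(t_1+1-G_1)Q=-(\tau+N-1)D.
\end{aligned}
$$
Hence
$$RA=A'R,\qquad R=1+\tau P-\frac{\tau}{\tau+N-1}\,Q.\tag{4}$$
This is the classical vector–spinor Yang–Baxter relation (compare [SW]).

Let $\tilde Z(\omega,\mu)$ be the sum, over all labellings of the inner edges, of the product of the following cell weights. A cell in position $(r,j)$ with labels $X,\alpha,\beta,Y$ gets the $(\hat X,\hat Y)$ entry of $L(y_j-z_r)_{\alpha\beta}$.

Apply (4) to columns $i,i+1$ in each row in turn. The value $\tau=y_{i+1}-y_i$ is the same in every row, so $R\tilde Z=(s_i\tilde Z)R$, where $\tilde Z$ is viewed as a matrix indexed by top and bottom words. No chain contains both $\alpha$ and $\bar\alpha$, so $Q$ does not contribute to the $(\omega,\mu)$ entry. That entry rearranges to
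$$\tilde Z(s_i\omega,\mu)=\partial_i\tilde Z(\omega,\mu)+s_i\tilde Z(\omega,s_i\mu).\tag{5}$$

### Step 2. The terms of lowest degree

Expand $\tilde Z$ as a sum over *states*. In a state each cell is either a $t$-cell, with $X=Y$, $\alpha=\beta$ and weight $y_j-z_r$, or a $G$-cell, with weight $\pm1$.

Identify $\hat X$ with its indicator vector in $\mathbb Z^{\hat{\mathcal A}}$. For $a\in\hat{\mathcal A}$, put $\hat\alpha=\varepsilon_a$ if $\alpha=a^\downarrow$ and $\hat\alpha=-\varepsilon_a$ if $\alpha=a^\uparrow$. Every cell of a state satisfies
$$\hat X+\hat\alpha=\hat\beta+\hat Y.\tag{6}$$
Attach data $(\xi,\nu,g,h)$ to the edges by
$$X\mapsto\bigl(\xi(X),\,|\hat X|/2,\,1,\,0\bigr),\qquad \alpha\mapsto\bigl(\xi(\alpha),\,-[\alpha\text{ is up}],\,0,\,1\bigr).$$
By (6) these data are also conserved at each cell. For $\nu$, sum the coordinates in (6).

Let $B$ be any bilinear form on conserved data. For a monotone lattice path from the southwest corner to the northeast corner, with successive edges $E_1,E_2,\dots$, put $\Phi_B=\sum_{k<l}B(E_k,E_l)$. Moving the path across one cell, from its left and top sides to its bottom and right sides, lowers $\Phi_B$ by $B(X,\alpha)-B(\beta,Y)$. Therefore
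$$\sum_{\text{cells}}\bigl(B(X,\alpha)-B(\beta,Y)\bigr)=\Phi_B(\text{left, top})-\Phi_B(\text{bottom, right})=:\Delta_B,\tag{7}$$
and $\Delta_B$ depends only on the boundary.

Write $\Sigma\xi$ for the sum of the coordinates of $\xi$. Consider the skew form
$$\Omega(E,E')=\sum_{a,b\in\mathcal A}\operatorname{sgn}(a-b)\,\xi_a\xi'_b+(\Sigma\xi)h'-h(\Sigma\xi')+g\nu'-\nu g'.$$
Substitution gives
$$
\begin{aligned}
\Omega(X,a^\downarrow)&=2\,\#\{b\in X:b>a\}+[a\in X],&\qquad \Omega(X,\circ)&=|X|,\\
\Omega(X,a^\uparrow)&=2\,\#\{b\in X:b<a\}-[a\notin X],& \Omega(X,\bullet)&=|X|-1.
\end{aligned}
$$
We read off three facts.

- Always $\Omega(X,\alpha)\ge-1$, with equality exactly for the pairs $(X,\alpha)$ of marked tiles.
- $\Omega(X,\alpha)=0$ exactly when $X\cdot\alpha$ is defined. In that case $\hat X+\hat\alpha$ is the unique subset of $\hat{\mathcal A}$ of odd size that meets $\mathcal A$ in $X\cdot\alpha$.
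- In a $G$-cell, $\Omega(X,\alpha)\ge0$ and $\Omega(Y,\beta)\ge0$. Indeed, $a^\uparrow$ requires $a\in X$, and $\bullet$ requires $|X|$ odd.

Put $d(\omega,\mu)=-\Delta_\Omega/2$. If a state has exactly $k$ $t$-cells, then its weight has degree $k$, and (7) gives
$$k-d(\omega,\mu)=\sum_{t\text{-cells}}\bigl(\Omega(X,\alpha)+1\bigr)+\frac12\sum_{G\text{-cells}}\bigl(\Omega(X,\alpha)+\Omega(Y,\beta)\bigr)\ \ge\ 0.$$
Thus every state has degree at least $d(\omega,\mu)$. The states of exactly that degree are the tilings, with the marked tiles as $t$-cells.

If $\alpha<\beta$ in a chain, then $\Omega(\alpha,\beta)=-1$. Writing $\operatorname{inv}$ for the number of inversions of a word, we obtain
$$d(\omega,\mu)=d_0+\operatorname{inv}(\mu)-\operatorname{inv}(\omega),\tag{8}$$
where $d_0$ does not change when $\omega$ and $\mu$ are rearranged.

### Step 3. Signs

We claim that all tilings, for all rearrangements of $\omega$ and $\mu$, occur in $\tilde Z$ with the same sign.

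Define a bilinear form on $\mathbb Z^{\hat{\mathcal A}}$ by $\eta(\varepsilon_a,\varepsilon_b)=[a<b]$. A plain tile has sign $(-1)^{\eta(\hat X,\hat\alpha)+\eta(\hat Y,\hat\beta)}$. Let $b$ be the letter of $\beta$. Since $|\hat Y|$ is even,
$$\eta(\hat Y,\hat\beta)+\eta(\hat\beta,\hat Y)\equiv[b\in\hat Y]\pmod 2 .$$
In a plain tile, $b\in\hat Y$ exactly when $\beta$ is up. In a marked tile, $\beta$ is up, $b\notin\hat Y$, and the sign is $+1$. So the sign of any tile is $-1$ raised to the power
$$\eta(\hat X,\hat\alpha)-\eta(\hat\beta,\hat Y)+[\beta\text{ is up}]+[\text{the tile is marked}].$$
By (7), a tiling has sign $(-1)^{\Delta_\eta+\kappa+d(\omega,\mu)}$, where $\kappa$ counts the tiles whose bottom symbol is up.

By conservation of $\nu$, the number of up symbols on each horizontal line is determined by the side labels and the number of up symbols in $\omega$. So $\kappa$ is constant. Distinct symbols of a chain have distinct letters. Hence swapping two adjacent distinct symbols of $\omega$ or $\mu$ changes both $\Delta_\eta$ and $d$ by $\pm1$. This proves the claim.

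Now take the homogeneous component of degree $d(\omega,\mu)-1$ in (5). By (8), the left side contributes only if $\omega_i<\omega_{i+1}$, and the last term only if $\mu_i>\mu_{i+1}$. Cancelling the common sign gives (2). ∎

## 4. Proof of Theorem 3

### Reduction to a sorted top word

Skew divided differences, acting on $x$, are defined by $\partial_w(Ff)=\sum_u\partial_u(F)\,\partial_u^w(f)$. We have $c_u^w(f)=\partial_u^w(f)|_{x=y}$ [S1, §2]. Abbreviate this to $c_u^w$. Applying one more divided difference to the defining identity gives
$$[s_iw>w]\,c_u^{s_iw}=\partial_ic_u^w+[s_iu<u]\,s_ic_{s_iu}^w.\tag{9}$$
In particular, $c_u^w=0$ unless $u\le w$ in Bruhat order, and $c_w^w=f(y_{w(1)},\dots,y_{w(n)})$.

The permutations $w$ and $u$ allowed in Theorem 3 correspond bijectively to the rearrangements of the top word $\omega$ and the bottom word $\mu$. Each word lies in a chain. Moreover:

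- if $\omega_i<\omega_{i+1}$, then $s_iw>w$, and $s_iw$ has word $s_i\omega$;
- $\mu_i>\mu_{i+1}$ holds exactly when $s_iu<u$, and then $s_iu$ has word $s_i\mu$.

Compare (2) with (9) and induct on $\operatorname{inv}(\omega)$. It suffices to treat sorted $\omega$, that is, $w=w_J$.

### Tilings with a sorted top word

**Columns in $H$.** No left label contains $0$, so the top symbol $0^\uparrow$ forces every tile in these columns to be marked. They pass the left labels through unchanged and contribute $\prod_{h,r}(y_h-z_r)$. They also force $u$ to fix $H$ pointwise.

Next, say that $a^\uparrow$ ($a\in\mathcal A$) and $\circ$ are of the *first kind*, and that $a^\downarrow$ ($a\in\mathcal A$) and $\bullet$ are of the *second kind*. Consider a tile with $|X|\le1$.

1. Suppose $\alpha$ is of the first kind. Then either the tile is marked, or each of $(X,\alpha)$ and $(Y,\beta)$ independently has the form $(\{a\},a^\uparrow)$ or $(\varnothing,\circ)$. In particular, $\beta$ is of the first kind and $|Y|\le1$.
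2. Suppose $\alpha$ and $\beta$ are of the second kind. Then again $|Y|\le1$, and one of the following holds:
   - $(X,\alpha)$ and $(Y,\beta)$ both lie in $\{(\{a\},\bullet),(\varnothing,a^\downarrow)\}$ for a single letter $a$;
   - $(X,\alpha)=(Y,\beta)=(\{a\},b^\downarrow)$ with $a<b$;
   - $(X,\alpha)=(Y,\beta)=(\varnothing,\bullet)$, and the tile is marked.

**Columns in $I$.** Working from left to right, these columns consist of tiles as in item 1. Their bottom symbols must therefore be $\circ$, so $u$ fixes $I$ pointwise.

**Columns in $K$.** Let $k\in K$. By (1), the number of right labels of column $j$ that contain $k$ is $[k\le j]-[u(k)\le j]$. This is nonnegative, so $u(k)\ge k$ for all $k\in K$. Hence $u$ fixes $K$ pointwise.

Thus both $Z$ and $c_u^{w_J}$ vanish unless $u\le w_J$. For $i,i+1\in J$, the left sides of (2) and (9) are zero. The two relations then express the value at $s_iu<u$ in terms of the value at $u$ in the same way. So it remains to treat $u=w=w_J$.

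In that case (1) shows that all sets to the right of column $q$ are empty. The columns in $K$ are then forced and have weight $1$. The columns in $J$ have bottom symbols of the second kind. Since the first kind propagates downward, they consist of tiles as in item 2.

Remove the columns in $H$ and shift indices, so that $e=0$. We must show that the columns in $I\cup J$ have total weight
$$\mathfrak S_v(y_1,\dots,y_p,\;y_q,y_{q-1},\dots,y_{p+1};z).\tag{10}$$

### Identification with pipe dreams

We use two known formulas, stated here in transposed and in rotated form respectively.

**Pipe dreams** [BB, FK]. Tile the quadrant $r,j\ge1$ with finitely many crossings, and otherwise with double elbows joining left to top and bottom to right. Require that pipe $a$ run from the left of row $v(a)$ to the top of column $a$, and that no two pipes cross twice. Then $\mathfrak S_v(x;z)=\sum\prod_{\text{crossings}}(x_j-z_r)$.

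**Bumpless pipe dreams** [LLS]. For $v\in S_M$, take an $M\times M$ square with columns numbered from right to left. The tiles are the blank, horizontal, vertical, crossing, left–bottom elbow and top–right elbow. Require that pipe $a$ run from the left of row $v(a)$ to the bottom of column $a$, and that no two pipes cross twice. Then $\mathfrak S_v(x;z)=\sum\prod_{\text{blanks}}(x_j-z_r)$.

In both models, two pipes exchange their horizontal and vertical roles at successive crossings. At their last crossing, the vertical pipe is the one that ends further left. So the ban on double crossings is equivalent to a local condition. At each crossing, the vertical pipe must have the smaller label in the first model and the larger label in the second.

Cut a pipe dream for $v$ after column $p$. The right part is an arbitrary pipe dream for the permutation $v'$, where $v'(a-p)$ is the row in which pipe $a$ leaves column $p$. Pipes with labels greater than $q$ do not cross one another. So $v'$ has no descent greater than $b:=q-p$.

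In the left part, erase the pipes with labels greater than $q$, and write $\circ$ or $\varnothing$ on the vacated edges. The remaining pipes stay in the first $m$ rows, and they include the vertical pipe of every crossing. The result is a tiling of the columns in $I$ by the tiles of item 1, with the crossings as marked tiles. This is a bijection: to invert it, treat $\circ$ and $\varnothing$ as pipes and extend by double elbows below row $m$. Hence
$$\mathfrak S_v(y_1,\dots,y_p,x_1,\dots,x_b;z)=\sum_T\operatorname{wt}(T)\,\mathfrak S_{v'(T)}(x_1,\dots,x_b;z),\tag{11}$$
where $T$ runs over the tilings of the columns in $I$, and $v'(T)$ records the right labels of $T$.

Now consider a bumpless pipe dream for $v'\in S_M$, with $M\ge m$. We show by induction from the left that its columns $a>b$ are forced and contain no blank. Pipe $a$ turns down at row $v'(a)$ and occupies the rest of column $a$. The rows vacated earlier are $v'(a+1),v'(a+2),\dots$, and they all lie below $v'(a)$. So no other pipe can turn in column $a$, and there is no blank in it.

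The remaining $b$ pipes fill all $b$ remaining columns as they leave row $m$, and they then go straight down. What is left is exactly a tiling of the columns in $J$ by the tiles of item 2, with the blanks as marked tiles. Its total weight is $\mathfrak S_{v'}(y_q,\dots,y_{p+1};z)$. Substituting in (11) gives (10). This proves Theorem 3. ∎

## 5. Case 2 and Graham positivity

Let $w_0$ be the longest element of $S_n$. For $y=(y_1,\dots,y_n)$, write $\overleftarrow y$ for the reversed sequence and put $y^*=-\overleftarrow y$. Define
$$\int_yF=\sum_{x}\frac{F(x)}{\mathcal V(x)},\qquad \mathcal V(x)=\prod_{a<b}(x_a-x_b),$$
where $x$ runs over the rearrangements of $y$. Note that $\mathcal V(x^*)=\mathcal V(x)$.

We use two standard facts about the flag variety [AF, Chapter 10]: equivariant Poincaré duality, and the symmetry given by passing to dual flags. For $u,w\in S_n$ and $f\in\mathbb Z[z][x_1,\dots,x_n]$, they say
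$$c_u^w(f)=\int_y\mathfrak S_u(x;y)\,\mathfrak S_{w_0w}(x;\overleftarrow y)\,f(x),\tag{12}$$
$$\mathfrak S_u(x;y)=\mathfrak S_{w_0uw_0}(x^*;y^*)\quad\text{when $x$ is a rearrangement of $y$}.\tag{13}$$
For $u,v,w\in S_n$ these imply
$$c_{uv}^w(y;z)=c_{w_0w,\,v}^{w_0u}(\overleftarrow y;z),\tag{14}$$
$$c_{uv}^w(y;y)=c_{w_0uw_0,\;w_0vw_0}^{w_0ww_0}(y^*;y^*).\tag{15}$$

The next lemma plays the role of [S1, Lemma 6.2].

**Lemma 5.** Consider a tiling of an $n\times n$ square whose right labels are all empty. Suppose no tile with $r+j=n+1$ is marked. Then every tile with $r+j>n+1$ is plain and has empty left label.

*Proof.* Use descending induction on $j$. We may assume that the right labels of column $j$ are empty in rows $r\ge n+1-j$. The tile in row $n+1-j$ is plain with $Y=\varnothing$, so its bottom symbol is down.

Now take any tile with $\alpha$ down and $Y=\varnothing$. It cannot be marked. Hence $\beta$ is down and $|X\cdot\alpha|\le1$, which forces $X=\varnothing$. Apply this successively down the column. ∎

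**Theorem 6.** In Case 2, take the $n\times n$ tilings of Theorem 3 with $e=0$ and with $(w_0w,\,v,\,w_0u)$ in place of $(u,v,w)$. Then
$$c_{uv}^w(y;z)=\sum_{\text{tilings}}\ \prod_{\text{marked }(r,j)}(y_{n+1-j}-z_r).$$
At $z=y$, each term either vanishes or is a product of differences $y_b-y_a$ with $b>a$.

*Proof.* The permutation $w_0w$ increases on $I$, and $w_0u$ decreases on $J$. So the formula follows from (14) and Theorem 3. At $z=y$, a nonzero term has no marked tile with $r+j=n+1$. By Lemma 5, all its marked tiles then satisfy $n+1-j>r$. ∎

When $z=y$ we may exchange $u$ and $v$, which turns Case 4 into Case 2. Identity (15) reverses the order of the blocks and turns Case 3 into Case 4. The substitution $y\mapsto y^*$ permutes the differences $y_b-y_a$ with $b>a$. This proves all the Graham-positivity statements of Theorem 1.

## 6. Cases 3 and 4

We combine $y$ and $z$ into one sequence of length $2n$, a device also used in [GX, CFXY]. Assume Case 3, and write $a'=2n+1-a$. Divide $[1,2n]$ into the consecutive blocks
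$$\tilde H=[1,n],\quad \tilde I=\{a':a\in K\},\quad \tilde J=\{a':a\in J\},\quad \tilde K=\{a':a\in I\}.$$
Define $U,W\in S_{2n}$ and $V\in S_n$ by
$$U(a)=a,\quad U(a')=n+w(a),\qquad W(a)=n+a,\quad W(a')=v(a)\qquad(1\le a\le n),$$
and $V=w_0uw_0$. Then $(U,V,W)$ satisfies the hypotheses of Theorem 3 for these four blocks, with $m=n$.

**Theorem 7.** In Case 3,
$$c_{uv}^w(y;z)=\sum\ \prod_{\text{marked }(r,j)}(y_{n+1-r}-z_j).$$
The sum is over the $n\times2n$ tilings for $(U,V,W)$ that have no marked tile in the last $n$ columns.

*Proof.* In Theorem 3, specialize the column parameters to $\mathbf y=(-z_1,\dots,-z_n,-y_1,\dots,-y_n)$ and the row parameters to $y^*$.

*The total weight.* The product of $W$ with the longest element of $S_{2n}$ on the right is the direct sum $v\times w_0$. By (12) and (13), the total weight is therefore
$$\int_{\mathbf y}\mathfrak S_U(\mathbf x;\mathbf y)\;\mathfrak S_{v\times w_0}(\mathbf x^*;z,y)\;\mathfrak S_V(\mathbf x_{n+1},\dots,\mathbf x_{2n};y^*)\prod_{h,r\le n}(\mathbf x_h+y_r).$$
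The last product vanishes unless $\mathbf x^*=(x,t)$, where $x$ is a rearrangement of $y$ and $t$ is a rearrangement of $z$. It then equals $\prod_{a,b}(y_a-z_b)$, which cancels the same factor in
$$\mathcal V(\mathbf x)=\mathcal V(x)\,\mathcal V(t)\prod_{a,b}(y_a-z_b).$$

The other three factors simplify as follows.

- By (13), $\mathfrak S_V(x^*;y^*)=\mathfrak S_u(x;y)$.
- We have $U=1^n\times ww_0$, so $\mathfrak S_U$ is symmetric in its first $n$ variables. Also $\mathfrak S_{1\times\sigma}(t_0,x;t_0,y)=\mathfrak S_\sigma(x;y)$ for every $\sigma$. Indeed, in a bumpless pipe dream the cell $(1,1)$ is either a blank of weight zero or an elbow that forces the first row and column. Hence $\mathfrak S_U(\mathbf x;\mathbf y)=\mathfrak S_{ww_0}(x^*;-y)$, which equals $\mathfrak S_{w_0w}(x;\overleftarrow y)$ by (13).
- The sum $\sum_t\mathfrak S_{v\times w_0}(x,t;z,y)/\mathcal V(t)$ is the longest divided difference in the last $n$ variables. It equals $\mathfrak S_v(x;z)$.

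By (12), the total weight is $c_{uv}^w(y;z)$.

*The contributing tilings.* A marked tile in position $(r,j)$ with $j\le n$ has weight $y_{n+1-r}-z_j$. One in position $(r,n+j)$ has weight $y_{n+1-r}-y_j$, which is zero when $r+j=n+1$. So Lemma 5 applies to the right-hand square of any tiling of nonzero weight.

In that square all top symbols are $0^\uparrow$, and no bottom symbol involves $0$. By (1), exactly $n+1-j$ left labels of its $j$th column contain $0$. By Lemma 5, these must be the labels in rows $1,\dots,n+1-j$. A tile whose left label contains the smallest letter $0$ cannot be marked. The tiles in the remaining rows are plain by Lemma 5. So the right-hand square contains no marked tile. ∎

Finally, (14) turns Case 4 into Case 3 and only reverses the $y$ variables. This completes the proof of Theorem 1.

## References

- [AF] D. Anderson and W. Fulton, *Equivariant Cohomology in Algebraic Geometry*, Cambridge University Press, 2023.
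- [BB] N. Bergeron and S. Billey, RC-graphs and Schubert polynomials, *Experiment. Math.* 2 (1993), 257–269.
- [Bu] A. S. Buch, Mutations of puzzles and equivariant cohomology of two-step flag varieties, *Ann. of Math.* 182 (2015), 173–220.
- [CFXY] Y. Chen, N. J. Y. Fan, R. Xiong and M. Yao, Equivariant Schubert calculus for inverse Grassmannian permutations, arXiv:2607.16797.
- [FGX] N. J. Y. Fan, P. L. Guo and R. Xiong, Bumpless pipe dreams meet puzzles, arXiv:2309.00467.
- [FK] S. Fomin and A. N. Kirillov, The Yang–Baxter equation, symmetric functions, and Schubert polynomials, *Discrete Math.* 153 (1996), 123–143.
- [GX] Y. Gao and R. Xiong, Graham positivity of triple Schubert calculus, arXiv:2506.09421.
- [Gr] W. Graham, Positivity in equivariant Schubert calculus, *Duke Math. J.* 109 (2001), 599–614.
- [KU] A. Knutson and G. Udell, Interpolating between classic and bumpless pipe dreams, *Sém. Lothar. Combin.* 89B (2023).
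- [KZ1] A. Knutson and P. Zinn-Justin, Schubert puzzles and integrability I: invariant trilinear forms, arXiv:1706.10019.
- [KZ3] A. Knutson and P. Zinn-Justin, Schubert puzzles and integrability III: separated descents, arXiv:2306.13855.
- [LLS] T. Lam, S. J. Lee and M. Shimozono, Back stable Schubert calculus, *Compos. Math.* 157 (2021), 883–962.
- [MS] A. Molev and B. Sagan, A Littlewood–Richardson rule for factorial Schur functions, *Trans. Amer. Math. Soc.* 351 (1999), 4429–4443.
- [S1] M. J. Samuel, A Molev–Sagan type formula for double Schubert polynomials, arXiv:2401.11060.
- [S2] M. J. Samuel, Dominant permutations, positive mixed-variable formulas, and product–splitting equivalence for (double) Schubert polynomials, arXiv:2611.10953.
- [SW] R. Shankar and E. Witten, The S-matrix of the kinks of the $(\bar\psi\psi)^2$ model, *Nuclear Phys. B* 141 (1978), 349–363.
- [Yu] T. Yu, Two-row Schur times Schubert via parallel classes of positroid varieties, arXiv:2611.07351.
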